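\documentclass[aps,prd,12pt,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\BR}{\text{BR}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title{Sharp Targets for Flavor-Violating Top Decays\\
from Leptoquarks, $Z'$ Bosons, and Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dispersive sum rules limit the decays $t\to q\ell^+\ell^-$ and $t\to qe\mu$ in terms of flavor-conserving contact interactions. The known limits are only necessary conditions, they fail for $Z'$ exchange, and they have not been established for loop-induced operators. We show that crossing symmetry fixes the boundary term responsible for the failure. This gives bounds that hold for any set of heavy vector bosons, including $Z'$ bosons, and that still involve only flavor-conserving coefficients. The same bounds hold for a broad class of one-loop box models. For the two coefficients that mediate $t\to qe\mu$, our conditions are necessary and sufficient, with arbitrary complex phases. For leptoquarks, we obtain in closed form the exact joint region of the $ee$, $\mu\mu$, and $e\mu$ branching ratios. With identical LHC inputs, this lowers the target for $t\to qe\mu$ by a factor of two and the target for the sum of the three modes by a factor of three.
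\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Flavor-changing neutral decays of the top quark are far too rare in the Standard Model (SM) to be observed, so any signal would reveal new physics. The semileptonic modes are under active study at the LHC. CMS and ATLAS have searched for $e\mu tq$ interactions with $q=u,c$~\cite{CMSemu,ATLASemu}, and CMS has recently set direct limits on their lepton flavor-conserving counterparts~\cite{CMSfcnc}. It is therefore useful to know how large these decays can be.

Analyticity and unitarity restrict the Wilson coefficients of effective field theories~\cite{Adams}. For dimension-six four-fermion operators, Remmen and Rodd derived sum rules that bound flavor violation by flavor-conserving coefficients~\cite{RR1,RR2}. These bounds require that (1) the new physics is much heavier than the SM fermions, (2) it is Lorentz invariant, local, and unitary, (3) the dispersion relations have no boundary terms at infinity, and (4) either scalars or vectors dominate. They were applied to top decays in~\cite{AGLZ}. Altmannshofer, Balme, Donohue, Gori, and Mukundhan~\cite{ABDGM} extended that analysis to lepton flavor violation and derived target branching ratios from
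\begin{align}
|C_{\ell\ell tq}| &\le \sqrt{C_{\ell\ell qq}C_{\ell\ell tt}}~, \label{eq:old1}\\
|C_{e\mu tq}|+|C_{\mu etq}| &\le \sqrt{C_{eeqq}C_{\mu\mu tt}}+\sqrt{C_{\mu\mu qq}C_{eett}}~. \label{eq:old2}
\end{align}
They point out that~\eqref{eq:old2} is only a necessary condition, and that neither relation need hold for $Z'$ exchange or for loop-induced operators. The recent systematic study of the sum rules in flavor space by Bresciani, Paradisi, and Sainaghi~\cite{BPS} carries the same caveats about $t$-channel vectors and loops.

Here we address both limitations. Our main result is equation~\eqref{eq:main}, a sharp bound that holds for arbitrary heavy vectors, together with its necessary and sufficient form~\eqref{eq:exact}. It differs from~\eqref{eq:old2} in two ways. It limits each coefficient separately, and it contains flavor-conserving four-lepton and four-quark coefficients, which control the entire effect of $Z'$ exchange. For the leptoquark models covered in~\cite{ABDGM}, we find the exact allowed region of branching ratios, equation~\eqref{eq:region}. We also identify one-loop models that obey each of these results.

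Several ingredients come from earlier work. The argument that removes higher partial waves is due to~\cite{RR1}. So is the representation of leptoquark contributions as inner products, which is related to the convex geometry approach of~\cite{ZZ} and was used in~\cite{RR1} to bound coefficients with a single flavor change. The link between boundary terms and $t$-channel vectors is discussed in~\cite{GuWang,RR1,Azatov,RR2}. Tree-level matching is standard~\cite{deBlas}, as is the factorization of the operators from a single $Z'$ into products of couplings~\cite{LP}. Signs of one-loop four-fermion coefficients were studied by Guedes, McCullough, and Olgoso~\cite{GMO}. To our knowledge, the bounds of section~\ref{sec:vectors}, the exact region of section~\ref{sec:LQ}, and their validity in loop models are new.

Section~\ref{sec:positivity} contains the derivations. Section~\ref{sec:observables} lists the experimental inputs, which section~\ref{sec:numerics} turns into targets. We conclude in section~\ref{sec:conclusions}.

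\section{Positivity Constraints with and without Boundary Terms} \label{sec:positivity}

We consider the same semileptonic operators as~\cite{ABDGM},
\begin{equation}
\mathcal L\supset\frac{1}{\Lambda^2}\sum_{\ell,\ell',p,p'}\Big[C^{LR}_{\ell\ell'pp'}(\bar\ell\gamma^\alpha P_L\ell')+C^{RR}_{\ell\ell'pp'}(\bar\ell\gamma^\alpha P_R\ell')\Big](\bar p\gamma_\alpha P_Rp')~,
\end{equation}
where $p,p'$ are up-type quarks and the metric is mostly minus. The coefficients may be complex and are defined at the matching scale. As in~\cite{RR1}, we neglect SM masses, SM interactions, and loops of massless particles.

We treat the two chiralities one at a time, in a common notation. Let $\psi_i$, with $i=e,\mu,q,t$, be four right-handed Weyl fields. The quark fields are $q_R$ and $t_R$ of one fixed color. The lepton fields are $\psi_\ell=\ell_R$ in the $RR$ case and $\psi_\ell=(\ell_L)^c$ in the $LR$ case. The currents $J^\alpha_{ij}=\bar\psi_i\gamma^\alpha\psi_j$ obey the Fierz identity $J_{ij}\cdot J_{kl}=J_{il}\cdot J_{kj}$. Their contact interactions can therefore be written as
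\begin{equation} \label{eq:T}
\mathcal L\supset\frac14\sum_{ijkl}T_{ijkl}\,J_{ij}\cdot J_{kl}~,\qquad T_{ijkl}=T_{kjil}=T_{ilkj}=T_{jilk}^*~.
\end{equation}
The semileptonic components are
\begin{equation}
T_{\ell\ell'pp'}=C^{RR}_{\ell\ell'pp'}/\Lambda^2\qquad\text{or}\qquad T_{\ell\ell'pp'}=-C^{LR}_{\ell'\ell pp'}/\Lambda^2~.
\end{equation}
There are ten flavor-conserving ($\Delta F=0$) components,
\begin{equation}
d_i=-\tfrac12T_{iiii}~,\qquad d_{ik}=-T_{iikk}\quad(i\ne k)~.
\end{equation}
Four are semileptonic, three are four-lepton coefficients ($d_e,d_\mu,d_{e\mu}$), and three are four-quark coefficients ($d_q,d_t,d_{qt}$).\footnote{In the Warsaw basis, summed over all flavor indices and with $C_{ijkl}=C_{klij}$, the last six are $d_i=-2C_{iiii}/\Lambda^2$ and $d_{ik}=-2(C_{iikk}+C_{ikki})/\Lambda^2$. Here $C=C_{uu}$ for quarks, and $C=C_{ee}$ ($RR$) or $C_{ll}$ ($LR$) for leptons.} The rare top decays are mediated by $T_{\ell\ell tq}$ ($\Delta F=1$) and by $T_{e\mu tq}$ and $T_{\mu etq}$ ($\Delta F=2$).

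\subsection{A sum rule that allows for $Z'$ exchange} \label{sec:sumrule}

The relations~\eqref{eq:old1} and~\eqref{eq:old2} come from scattering a lepton on a quark. We instead scatter two \emph{identical} particles, each in the state $\sum_iv_i|\psi_i\rangle$, which superposes leptons and quarks. The amplitude is a linear combination of ordinary amplitudes. Up to a phase it equals $sF(s,t)$, where $s$ is the modulus of the spinor factor $[12]\langle34\rangle$. That factor carries the antisymmetry required by Fermi statistics, so $F$ is symmetric under $t\leftrightarrow u$. It is analytic near $s=t=0$, with
\begin{equation}
F(0,0)=2T(v)~,\qquad T(v)=\sum_{ijkl}T_{ijkl}\,v_i^*v_jv_k^*v_l~.
\end{equation}

In terms of $F$, the absence of boundary terms means that $F\to0$ and $s\,\partial_tF\to0$ at $t=0$ and large $|s|$. We replace assumption (3) by the following.
\begin{itemize}
\item[(3$'$)] For every $v$ there is a function $f(t)$, otherwise arbitrary, such that $F(s,t)\to f(t)$ for small $t$ and $s\,\partial_t(F-f)|_{t=0}\to0$ as $|s|\to\infty$. At a fixed scattering angle of $90^\circ$, the amplitude grows more slowly than $s$.
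\end{itemize}
Like~\cite{RR1}, we assume that the dispersive partial wave expansion converges absolutely and may be differentiated term by term. Tree-level exchange of any scalars and vectors satisfies (3$'$). In that case $F$ is a sum of simple poles in $s$, $t$, and $u$, and $f(t)$ is the sum of the $t$-channel poles.

The fixed-$t$ dispersion relation reads
\begin{equation} \label{eq:disp}
F(s,t)=f(t)+\sum_{j\ge0}\int dm^2\,\frac{\rho_j(m^2)P_j(z)}{m^2-s}-\sum_{j\ge1}\int dm^2\,\frac{\bar\rho_j(m^2)P^{(0,2)}_{j-1}(z)}{m^2-u}~,
\end{equation}
with $z=1+2t/m^2$. The densities $\rho_j$ and $\bar\rho_j$ are proportional to the absorptive parts of the particle--particle and particle--antiparticle partial waves, and are non-negative by unitarity. The sign and the Jacobi polynomial in the last term arise because the crossed channel is expanded in $d^j_{11}(z)=\frac12(1+z)P^{(0,2)}_{j-1}(z)$, while $s=-\frac12(1+z)m^2$ at $u=m^2$.

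We first remove the higher partial waves. At $z=1$ both polynomials equal one, and their derivatives are $j(j+1)/2$ and $(j-1)(j+2)/2$. Setting $\bar\rho_0=0$, we have
\begin{multline}
-s\,\partial_t(F-f)\big|_{t=0}=\sum_j\int\frac{dm^2}{m^2}\bigg[j(j+1)\rho_j\,\frac{s}{s-m^2}\\
+(j-1)(j+2)\bar\rho_j\,\frac{s}{s+m^2}-\bar\rho_j\,\frac{m^2s}{(s+m^2)^2}\bigg]~.
\end{multline}
We put $s=i\omega$, take the real part, and let $\omega\to\infty$. The left side vanishes by (3$'$). The last kernel has modulus $m^2\omega/(\omega^2+m^4)\le1/2$, so its contribution vanishes by dominated convergence. The first two kernels have real part $\omega^2/(\omega^2+m^4)$, which increases to one. Monotone convergence gives
\begin{equation}
\sum_j\int\frac{dm^2}{m^2}\Big[j(j+1)\rho_j+(j-1)(j+2)\bar\rho_j\Big]=0~.
\end{equation}
Only $\rho_0$ and $\bar\rho_1$ can be nonzero, and therefore
\begin{equation}
F=f(t)+S(s)-V(u)~,\quad S(s)=\int\frac{\rho_0\,dm^2}{m^2-s}~,\quad V(u)=\int\frac{\bar\rho_1\,dm^2}{m^2-u}~.
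\end{equation}

Crossing now determines the boundary term. Symmetry under $t\leftrightarrow u$ requires $f(t)+V(t)=f(u)+V(u)$ for all small $t$ and $u$, so $f+V$ is a constant $f_0$. By analytic continuation, $F=f_0+S(s)-V(t)-V(u)$ at all angles. The fixed-angle condition in (3$'$) sets $f_0=0$, and we obtain $T(v)=\frac12S(0)-V(0)$.

By unitarity, $S(0)$ and $V(0)$ are positively weighted sums of squared amplitudes for the production of heavy states. In the particle--particle channel each such amplitude has the form $v^Tyv$, with $y$ symmetric. In the particle--antiparticle channel it has the form $v^\dagger(H+iH')v$, with $H$ and $H'$ Hermitian, and its squared modulus is $(v^\dagger Hv)^2+(v^\dagger H'v)^2$. Absorbing the weights, we have $T(v)=\sum_n|v^Ty^nv|^2-2\sum_a(v^\dagger H^av)^2$. Comparing coefficients of $v_i^*v_jv_k^*v_l$ yields
\begin{equation} \label{eq:rep}
T_{ijkl}=y_{ik}^*\cdot y_{jl}-H_{ij}\cdot H_{kl}-H_{il}\cdot H_{kj}~.
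\end{equation}
The dot is a sum or integral over $n$ or $a$, without complex conjugation. For a real vector boson, $H^a$ is its coupling matrix divided by its mass.

We will use~\eqref{eq:rep} for two classes of models.
\begin{itemize}
\item The \emph{vector class} has $y=0$. It contains any combination of $Z'$ bosons, weak triplets, color octets, and vector leptoquarks exchanged at tree level.
\item The \emph{leptoquark class} is the one studied in~\cite{ABDGM}. Under assumption (3), the steps above apply with $f=0$ to a lepton superposition scattering on a quark superposition, and the crossing step is not needed. This gives $T_{\ell\ell'pp'}=y^*_{\ell p}\cdot y_{\ell'p'}-H_{\ell p'}\cdot H_{p\ell'}$, which is equation (20) of~\cite{RR1}. Assumption (4) keeps one of the two terms.
\end{itemize}
Some form of assumption (4) is unavoidable. A scalar and a vector that couple to a single pair of fields shift one $\Delta F=0$ coefficient in opposite directions, and they leave all flavor-violating coefficients unchanged.

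\subsection{Bounds for arbitrary heavy vectors} \label{sec:vectors}

In the vector class, we regard $h_i=H_{ii}$ as a real vector with components labeled by $a$, and we write $N_{ik}=\sum_a|H^a_{ik}|^2$ for $i\neq k$. The $\Delta F=0$ components of~\eqref{eq:rep} are
\begin{equation} \label{eq:N}
|h_i|^2=d_i~,\qquad N_{ik}=d_{ik}-h_i\cdot h_k\ge0~.
\end{equation}
Every flavor-changing coupling thus enters a flavor-conserving coefficient. The components that mediate top decays are
\begin{align}
-T_{e\mu tq}&=H_{eq}\cdot H_{t\mu}+H_{e\mu}\cdot H_{tq}~,\nonumber\\
-T_{\mu etq}&=H_{\mu q}\cdot H_{te}+H_{\mu e}\cdot H_{tq}~,\label{eq:FV}\\
-T_{\ell\ell tq}&=H_{\ell q}\cdot H_{t\ell}+h_\ell\cdot H_{tq}~.\nonumber
\end{align}
The Cauchy--Schwarz inequality gives
\begin{equation} \label{eq:exact}
\begin{split}
|T_{e\mu tq}|&\le\sqrt{N_{eq}N_{\mu t}}+\sqrt{N_{e\mu}N_{qt}}~,\\
|T_{\mu etq}|&\le\sqrt{N_{\mu q}N_{et}}+\sqrt{N_{e\mu}N_{qt}}~.
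\end{split}
\end{equation}
These conditions are complete: \emph{given values of the ten $\Delta F=0$ coefficients and of the two complex $\Delta F=2$ coefficients occur in the vector class if and only if there are four vectors $h_i\in\mathbb R^4$ that satisfy~\eqref{eq:N} and~\eqref{eq:exact}.}

Necessity has just been shown, since four vectors span at most four dimensions. For sufficiency, consider a model with
\begin{itemize}
\item four flavor-diagonal $Z'$ bosons, whose couplings are the components of the $h_i$;
\item one $Z'$ with off-diagonal couplings $\sqrt{N_{e\mu}}$ and $\sqrt{N_{qt}}$ to the pairs $e\mu$ and $qt$;
\item one vector leptoquark with couplings $\sqrt{N_{eq}}$ and $\sqrt{N_{\mu t}}$ to the pairs $eq$ and $\mu t$, and a second one with $e\leftrightarrow\mu$.
\end{itemize}
All couplings are quoted after division by the mediator mass. The leptoquarks are $\tilde U_1$ for $RR$ and $\tilde V_2$ for $LR$, in the notation of~\cite{Dorsner}, and all interactions respect the SM gauge group. This model has the required $\Delta F=0$ coefficients and saturates both inequalities in~\eqref{eq:exact}. Rephasing $\psi_e$ and $\psi_t$ changes the phases of $T_{e\mu tq}$ and $T_{\mu etq}$ independently, at fixed $d_i$ and $d_{ik}$. The class is also convex, because two models can be combined with their couplings rescaled by $\sqrt\theta$ and $\sqrt{1-\theta}$. Convex combinations of the rephased models give all remaining values allowed by~\eqref{eq:exact}, which completes the proof.

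To eliminate the $h_i$, we note that
\begin{equation}
0\le N_{ik}\le D_{ik}\equiv d_{ik}+\sqrt{d_id_k}~.
\end{equation}
We arrive at
\begin{equation} \label{eq:main}
\boxed{\;|T_{e\mu tq}|\le\sqrt{D_{eq}D_{\mu t}}+\sqrt{D_{e\mu}D_{qt}}\;}
\end{equation}
and the same with $e\leftrightarrow\mu$. Equality holds in the model above when $h_e$ and $h_t$ point in one direction and $h_\mu$ and $h_q$ in the opposite one. Hence~\eqref{eq:main} is the best possible bound in terms of the eight coefficients that appear in it. The last line of~\eqref{eq:FV} similarly gives the necessary condition
\begin{equation} \label{eq:main1}
|T_{\ell\ell tq}|\le\sqrt{D_{\ell q}D_{\ell t}}+\sqrt{d_\ell D_{qt}}~.
\end{equation}

As an example, take a single $Z'$ whose only couplings are $H_{e\mu}$ and $H_{tq}$. All semileptonic $\Delta F=0$ coefficients vanish, so~\eqref{eq:old2} is violated. However, $d_{e\mu}=|H_{e\mu}|^2$ and $d_{qt}=|H_{tq}|^2$, and~\eqref{eq:main} holds with equality.

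The four-lepton and four-quark coefficients can be summarized by one number,
\begin{equation}
\delta=\sqrt{\max(d_e,d_\mu,d_{e\mu})\,\max(d_q,d_t,d_{qt})}~.
\end{equation}
Since $D_{\ell p}\le d_{\ell p}+\delta$, $D_{e\mu}D_{qt}\le4\delta^2$, and $d_\ell D_{qt}\le2\delta^2$, we find
\begin{equation} \label{eq:delta}
\begin{split}
|T_{e\mu tq}|&\le\sqrt{(d_{eq}+\delta)(d_{\mu t}+\delta)}+2\delta~,\\
|T_{\ell\ell tq}|&\le\sqrt{(d_{\ell q}+\delta)(d_{\ell t}+\delta)}+\sqrt2\,\delta~.
\end{split}
\end{equation}
At $\delta=0$ these imply~\eqref{eq:old1} and~\eqref{eq:old2}. A vector model can therefore violate those relations only by generating both four-lepton and four-quark flavor-conserving operators.

Finally, suppose that all ten $\Delta F=0$ coefficients are at most $1/\Lambda_0^2$, and use units with $\Lambda_0=1$. Then $N_{ik}\le2$ and
\begin{equation}
\sum_{i<k}N_{ik}=\sum_{i<k}d_{ik}+\frac12\sum_id_i-\frac12\Big|\sum_ih_i\Big|^2\le8~.
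\end{equation}
Each of the three distinct square roots in~\eqref{eq:exact} is at most 2, and their sum is at most 4 because $\sqrt{NN'}\le(N+N')/2$. The two right sides of~\eqref{eq:exact} are thus each at most 4, and their sum is at most 6. It follows that
\begin{equation} \label{eq:twenty}
|T_{e\mu tq}|^2+|T_{\mu etq}|^2\le\frac{4^2+2^2}{\Lambda_0^4}=\frac{20}{\Lambda_0^4}~.
\end{equation}
The collinear configuration described below~\eqref{eq:main}, with all ten coefficients equal, attains this value.

\subsection{The exact region for leptoquarks} \label{sec:LQ}

In the leptoquark class, we arrange the semileptonic coefficients into a matrix labeled by lepton--quark pairs,
\begin{equation}
G_{\ell p,\ell'p'}=\begin{cases}\phantom{-}T_{\ell\ell'pp'}=y_{\ell p}^*\cdot y_{\ell'p'}&\text{for scalars}~,\\ -T_{\ell'\ell pp'}=H_{\ell p}^*\cdot H_{\ell'p'}&\text{for vectors}~.\end{cases}
\end{equation}
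This is a Gram matrix, so it is positive semidefinite, $G\succeq0$. Conversely, any $G\succeq0$ is generated by one leptoquark per eigenvector, namely $S_1$ or $\tilde U_1$ for $RR$ and $R_2$ or $\tilde V_2$ for $LR$. The condition $G\succeq0$ is therefore necessary and sufficient for any number of flavors. The derivation of~\eqref{eq:old2} uses the positivity of $G$ only on products of a lepton vector and a quark vector, which is weaker.

We write $c_{\ell p}=G_{\ell p,\ell p}=|C_{\ell\ell pp}|/\Lambda^2$ and $X_{\ell\ell'}=G_{\ell t,\ell'q}$. Each entry of $X$ mediates one decay with specified lepton charges, with branching ratio $B_0|X_{\ell\ell'}|^2$. The constant $B_0$ is given in~\eqref{eq:B0}. The $2\times2$ principal minors of $G$ require $|X_{\ell\ell'}|^2\le c_{\ell t}c_{\ell'q}$, so that
\begin{equation} \label{eq:emu}
\BR(t\to qe\mu)\le B_0\big(c_{eq}c_{\mu t}+c_{\mu q}c_{et}\big)~.
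\end{equation}
By comparison, \eqref{eq:old2} allows $B_0(\sqrt{c_{eq}c_{\mu t}}+\sqrt{c_{\mu q}c_{et}})^2$. This is strictly larger whenever all four coefficients are nonzero, and twice as large for lepton-universal coefficients.

The different decay modes also constrain each other. Limits on $\mu\to e$ conversion make $C_{e\mu qq}$ and $C_{e\mu tt}$ negligible, and we set them to zero as in~\cite{ABDGM}. Rescaling $G$ to unit diagonal then gives
\begin{equation}
\begin{pmatrix}1&U\\U^\dagger&1\end{pmatrix}~,\qquad U_{\ell\ell'}=\frac{X_{\ell\ell'}}{\sqrt{c_{\ell t}c_{\ell'q}}}~.
\end{equation}
(If some $c_{\ell p}$ vanishes, so do its row and column of $G$, and we set the corresponding entries of $U$ to zero.) The eigenvalues are $1\pm\sigma_{1,2}$, where $\sigma_1\ge\sigma_2$ are the singular values of $U$. Hence $G\succeq0$ if and only if $\sigma_1\le1$.

The branching ratios determine the moduli $r_{\ell\ell'}=|U_{\ell\ell'}|$, since $r_{\ell\ell'}^2$ is a branching ratio divided by its individual maximum. From $(\sigma_1\pm\sigma_2)^2=\tr U^\dagger U\pm2|\det U|$ we have
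\begin{equation}
2\sigma_1=\sqrt{\tr U^\dagger U+2|\det U|}+\sqrt{\tr U^\dagger U-2|\det U|}~.
\end{equation}
At fixed moduli this decreases with $|\det U|$. The largest value of $|\det U|$ is $r_{ee}r_{\mu\mu}+r_{e\mu}r_{\mu e}$, reached for real entries with one minus sign. A set of branching ratios is therefore attainable \emph{if and only if}
\begin{equation} \label{eq:region}
\boxed{\;\sqrt{(r_{ee}+r_{\mu\mu})^2+(r_{e\mu}+r_{\mu e})^2}+\sqrt{(r_{ee}-r_{\mu\mu})^2+(r_{e\mu}-r_{\mu e})^2}\le2\;}
\end{equation}

This answers two questions left open in~\cite{ABDGM}, at given values of the $\Delta F=0$ coefficients. Complex phases do not enlarge the region, because real coefficients already fill it. The $\Delta F=0$ coefficients of a third flavor cannot shrink it, because $G$ can be extended by arbitrary non-negative diagonal entries.

Since $\sigma_1\le1$, every row and column of the matrix $r^2_{\ell\ell'}$ sums to at most one. In particular, $t\to qe\mu$ vanishes if either $t\to qe^+e^-$ or $t\to q\mu^+\mu^-$ reaches a nonzero maximum. A non-negative matrix with such row and column sums is bounded entrywise by a doubly stochastic matrix, which by Birkhoff's theorem is a convex combination of permutation matrices. We conclude that
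\begin{equation} \label{eq:total}
\sum_{\ell,\ell'}\BR(t\to q\ell^+\ell'^-)\le B_0\max_\pi\sum_\ell c_{\ell t}\,c_{\pi(\ell)q}~,
\end{equation}
where $\pi$ runs over permutations of the lepton flavors. Equality holds when $U$ is the maximizing permutation matrix. The proof applies unchanged with taus included, provided that $C_{\ell\tau qq}$ and $C_{\ell\tau tt}$ are also negligible for $\ell=e,\mu$.

We have taken dominance to mean that the other spin is negligible. Suppose instead that it contributes at most a fraction $\epsilon<1$ of the dominant term to each semileptonic $\Delta F=0$ coefficient. The two contributions are then at most $c_{\ell p}/(1-\epsilon)$ and $\epsilon c_{\ell p}/(1-\epsilon)$. Applying Cauchy--Schwarz to each gives
\begin{equation}
|X_{e\mu}|\le\frac{\sqrt{c_{et}c_{\mu q}}+\epsilon\sqrt{c_{\mu t}c_{eq}}}{1-\epsilon}~.
\end{equation}
The improvement over~\eqref{eq:old2} thus survives a small admixture. For lepton-universal coefficients, the largest $|X_{e\mu}|$ allowed by~\eqref{eq:old2} requires $\epsilon\ge1/3$.

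\subsection{Loop-induced operators} \label{sec:loops}

Box diagrams populate higher partial waves and do not satisfy (3$'$). We show by direct calculation that they nevertheless have the form~\eqref{eq:rep}.

Consider heavy real scalars $\phi_\alpha$ and Majorana fermions $\chi_a$, with arbitrary masses $M_\alpha$ and $m_a$, that are odd under a $Z_2$ symmetry. Complex scalars and Dirac fermions are included as degenerate pairs. In two-component notation, the Yukawa interactions are
\begin{equation}
\mathcal L\supset-\sum_{a,\alpha}\phi_\alpha\big(\chi_a\eta_{a\alpha}+\text{h.c.}\big)~,\qquad\eta_{a\alpha}=\sum_i\lambda^i_{a\alpha}\psi_i~.
\end{equation}
We work at order $\lambda^4$. Gauge penguins, of relative order $g^2/\lambda^2$, contribute to the $\Delta F=0,1$ coefficients and are not included.

For constant $\psi_i$, integrating out $\chi_a$ gives the scalars the inverse propagator $k^2-M^2-\Pi(k)$, where $\Pi_{\alpha\beta}=ik\cdot\mathcal J_{\alpha\beta}+\Sigma_{\alpha\beta}+\Sigma_{\alpha\beta}^\dagger$ and
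\begin{equation}
\mathcal J^\nu_{\alpha\beta}=-i\sum_a\frac{\bar\eta_{a\alpha}\gamma^\nu\eta_{a\beta}-\bar\eta_{a\beta}\gamma^\nu\eta_{a\alpha}}{k^2-m_a^2}~,\qquad\Sigma_{\alpha\beta}=\sum_a\frac{m_a\,\eta_{a\alpha}\eta_{a\beta}}{k^2-m_a^2}~.
\end{equation}
Each $\mathcal J_{\alpha\beta}$ is a Hermitian current and is antisymmetric in $\alpha\beta$, while $\Sigma_{\alpha\beta}$ is symmetric. The boxes are the term of second order in $\Pi$ in $\frac i2\int\frac{d^4k}{(2\pi)^4}\tr\ln(k^2-M^2-\Pi)$. After a Wick rotation with $x=-k^2$, we find
\begin{equation} \label{eq:box}
\mathcal L_\text{box}=\frac1{64\pi^2}\sum_{\alpha,\beta}\int_0^\infty x\,dx\;\frac{2\,\Sigma_{\alpha\beta}^\dagger\Sigma_{\alpha\beta}-\frac x4\,\mathcal J_{\alpha\beta}\cdot\mathcal J_{\alpha\beta}}{(x+M_\alpha^2)(x+M_\beta^2)}~.
\end{equation}
We have omitted $\Sigma^2+\text{h.c.}$, which does not contribute to~\eqref{eq:T}. As a check, one complex scalar and one Dirac fermion of equal mass $M$ give $-|\lambda|^4J\cdot J/(384\pi^2M^2)$, the standard box result~\cite{Arnan}.

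The first term in~\eqref{eq:box} has the form and sign of scalar exchange. The second has the form $-\frac12(\sum_{ij}H_{ij}J_{ij})^2$ of vector exchange, with $(\alpha,\beta,x)$ labeling the mediator. This establishes~\eqref{eq:rep}.

Suppose that these Yukawa couplings and the heavy masses conserve a fermion number under which the four $\psi_i$ have unit charge and the scalars are neutral. Then $\Sigma_{\alpha\beta}$, which would carry charge two, vanishes. \emph{Every such model belongs to the vector class} and obeys all bounds of section~\ref{sec:vectors}.

Suppose in addition that the scalars form complex fields $\phi_A$ that couple only as $\phi_A\chi_a\eta_{aA}+\text{h.c.}$, with no $\phi_A^*\chi\psi$ terms. Define the matrices $(Z_i)_{aA}=\lambda^i_{aA}/\sqrt{(x+m_a^2)(x+M_A^2)}$. Summing~\eqref{eq:box} over the real and imaginary parts of $\phi_A$ gives
\begin{equation}
\mathcal L_\text{box}=-\frac1{128\pi^2}\sum_{ijkl}J_{ij}\cdot J_{kl}\int_0^\infty x^2dx\,\tr\big(Z_i^\dagger Z_jZ_k^\dagger Z_l\big)~.
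\end{equation}
Collecting the four Fierz-equivalent orderings, we obtain
\begin{equation}
-T_{\ell'\ell pp'}=\int_0^\infty\frac{x^2dx}{64\pi^2}\,\tr\Big[(Z_pZ_\ell^\dagger)^\dagger(Z_{p'}Z_{\ell'}^\dagger)\Big]+\int_0^\infty\frac{x^2dx}{64\pi^2}\,\tr\Big[(Z_\ell^\dagger Z_p)^\dagger(Z_{\ell'}^\dagger Z_{p'})\Big]~.
\end{equation}
This is a Gram matrix in the pairs $\ell p$ and $\ell'p'$. These loop models therefore satisfy $G\succeq0$ with the vector sign. They obey the stronger bounds of section~\ref{sec:LQ}, whatever the size of their four-lepton and four-quark operators.

\section{Experimental Observables} \label{sec:observables}

Each flavor-violating coefficient contributes $B_0|T_{\ell\ell'tq}|^2$ to a rare top branching ratio, where~\cite{ABDGM}
\begin{equation} \label{eq:B0}
B_0=\frac{m_t^2v_\text{EW}^2}{96\pi^2}\left(1-\frac{m_W^2}{m_t^2}\right)^{-2}\left(1+\frac{2m_W^2}{m_t^2}\right)^{-1}\simeq2.16\times10^{-6}~\text{TeV}^4~.
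\end{equation}
We use $m_t=172.4$\,GeV, $m_W=80.4$\,GeV, and $v_\text{EW}=246$\,GeV. The $LR$ and $RR$ contributions add without interference.

For the semileptonic $\Delta F=0$ coefficients, we take the 95\% C.L.\ limits extracted in~\cite{ABDGM} from di-lepton production~\cite{ATLASDY} and $t\bar t\ell^+\ell^-$ production~\cite{CMSttll}. Table~\ref{tab:inputs} sorts them by the sign that each spin predicts. We do not use the loop-level limits from $Z$ and $B$ decays, which are stronger but depend on the absence of cancellations.

\begin{table}[tb]
\centering
\setlength{\tabcolsep}{8pt}
\begin{tabular}{lcccccc}
\hline\hline
 & sign of $C$ & $eeuu$ & $\mu\mu uu$ & $eecc$ & $\mu\mu cc$ & $eett$, $\mu\mu tt$\\
\hline
$LR$ scalar & $-$ & 7.5 & 8.1 & 2.4 & 2.3 & 0.59\\
$LR$ vector & $+$ & 6.2 & 5.9 & 2.3 & 2.3 & 0.57\\
$RR$ scalar & $+$ & 5.6 & 5.1 & 2.3 & 2.2 & 0.55\\
$RR$ vector & $-$ & 8.3 & 9.3 & 2.4 & 2.3 & 0.60\\
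\hline\hline
\end{tabular}
\caption{Lower limits on $\Lambda/\sqrt{|C|}$ in TeV, for one coefficient at a time, from~\cite{ABDGM}.}
\label{tab:inputs}
\end{table}

Searches for $\mu\to e$ conversion give $|T_{e\mu qq}|,|T_{e\mu tt}|\lesssim10^{-4}\,\text{TeV}^{-2}$~\cite{ABDGM}. The diagonal block of $G$ for quark $p$ is bounded above by $\text{diag}(c_{ep},c_{\mu p})+|T_{e\mu pp}|\cdot1$. For nonzero $T_{e\mu pp}$, the inequalities~\eqref{eq:region} and~\eqref{eq:total} therefore hold with $c_{\ell p}\to c_{\ell p}+|T_{e\mu pp}|$. This changes our targets by less than one percent.

The flavor-specific four-lepton and four-quark coefficients are less well known, in particular those with four muons, four charm quarks, or four top quarks. We do not derive an experimental limit on $\delta$ and treat it as a parameter.

\section{Numerical Analysis} \label{sec:numerics}

The numbers below follow from substituting Table~\ref{tab:inputs} into the formulas above, for one chirality at a time. We impose each one-coefficient limit separately and perform no fit, so the targets do not carry a joint confidence level.

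\subsection{Targets for leptoquarks} \label{sec:numLQ}

Table~\ref{tab:LQ} compares our bounds with those implied by~\eqref{eq:old1} and~\eqref{eq:old2} for identical inputs. The individual $ee$ and $\mu\mu$ targets are unchanged, since~\eqref{eq:old1} is already sharp. The $e\mu$ target is halved. The limits on $c_{et}$ and $c_{\mu t}$ coincide, so by~\eqref{eq:total} the new $e\mu$ target also bounds the sum of all three modes, which improves by a factor of three. Each new entry is attained by a model with two leptoquarks. The vector rows also apply to the loop models at the end of section~\ref{sec:loops}.

\begin{table}[tb]
\centering
\setlength{\tabcolsep}{6pt}
\begin{tabular}{llcccccc}
\hline\hline
 & & & & \multicolumn{2}{c}{$e\mu$} & \multicolumn{2}{c}{$ee+\mu\mu+e\mu$}\\
 & & $ee$ & $\mu\mu$ & from \eqref{eq:old2} & from \eqref{eq:emu} & from \eqref{eq:old1}, \eqref{eq:old2} & from \eqref{eq:total}\\
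\hline
$q=u$ & $LR$ scalar & 1.1 & 0.9 & 4.1 & \textbf{2.0} & 6.1 & \textbf{2.0}\\
$[10^{-7}]$ & $LR$ vector & 1.7 & 1.9 & 7.3 & \textbf{3.6} & 11 & \textbf{3.6}\\
 & $RR$ scalar & 2.3 & 2.7 & 10 & \textbf{5.0} & 15 & \textbf{5.0}\\
 & $RR$ vector & 0.9 & 0.7 & 3.1 & \textbf{1.6} & 4.7 & \textbf{1.6}\\
\hline
$q=c$ & $LR$ scalar & 1.1 & 1.2 & 4.5 & \textbf{2.3} & 6.7 & \textbf{2.3}\\
$[10^{-6}]$ & $LR$ vector & 1.3 & 1.3 & 5.0 & \textbf{2.5} & 7.5 & \textbf{2.5}\\
 & $RR$ scalar & 1.3 & 1.5 & 5.6 & \textbf{2.8} & 8.5 & \textbf{2.8}\\
 & $RR$ vector & 1.0 & 1.1 & 4.3 & \textbf{2.2} & 6.5 & \textbf{2.2}\\
\hline\hline
\end{tabular}
\caption{Upper bounds on the rare top branching ratios in the leptoquark class, for the inputs of Table~\ref{tab:inputs}. New results are in bold.}
\label{tab:LQ}
\end{table}

The $e\mu$ values printed in~\cite{ABDGM} come from a numerical maximization with several coefficients constrained simultaneously. We have not repeated it, and those values should not be compared directly with Table~\ref{tab:LQ}.\footnote{Without $Z$ and $B$ data, Ref.~\cite{ABDGM} quotes $3.5\times10^{-7}$ ($u$, $LR$), $3.0\times10^{-7}$ ($u$, $RR$), $3.9\times10^{-7}$ ($c$, $LR$), and $4.1\times10^{-6}$ ($c$, $RR$). The third value appears too small. A single $R_2$ coupled only to $ec$ and $\mu t$ reaches $1.1\times10^{-6}$ within the limits of Table~\ref{tab:inputs}.} Our bound is at least as strong as~\eqref{eq:old2} at every value of the $\Delta F=0$ coefficients, so using it in any such fit can only lower the maximum.

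The direct CMS limits, $\BR(t\to ue\mu)<2.2\times10^{-8}$ and $\BR(t\to ce\mu)<3.7\times10^{-7}$~\cite{CMSemu}, lie below the new targets, and ATLAS has recently reported stronger limits~\cite{ATLASemu}. Because our targets are attained, these searches exclude explicit leptoquark couplings that pass all the constraints in Table~\ref{tab:inputs}.

\subsection{Targets for models with $Z'$ bosons} \label{sec:numZ}

Table~\ref{tab:Z} shows the bounds from~\eqref{eq:delta} for illustrative values of $\delta$. The up quark modes are the most sensitive to $\delta$, because it competes with the small coefficients allowed by di-lepton production. For $t\to qe\mu$ these bounds are at present weaker than the direct limits.

\begin{table}[tb]
\centering
\setlength{\tabcolsep}{8pt}
\begin{tabular}{lccc}
\hline\hline
 & $\delta=0$ & $\delta=(10\,\text{TeV})^{-2}$ & $\delta=(3\,\text{TeV})^{-2}$\\
\hline
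$t\to ue\mu$, $LR$ & $3.6\times10^{-7}$ & $5.6\times10^{-7}$ & $3.4\times10^{-6}$\\
$t\to ue\mu$, $RR$ & $1.6\times10^{-7}$ & $3.2\times10^{-7}$ & $2.9\times10^{-6}$\\
$t\to ce\mu$, $LR$ & $2.5\times10^{-6}$ & $2.8\times10^{-6}$ & $6.2\times10^{-6}$\\
$t\to ce\mu$, $RR$ & $2.2\times10^{-6}$ & $2.4\times10^{-6}$ & $5.6\times10^{-6}$\\
\hline\hline
\end{tabular}
\caption{Upper bounds on branching ratios in the vector class. The values of $\delta$ are benchmarks.}
\label{tab:Z}
\end{table}

The bounds also turn a signal into a prediction for flavor-conserving processes. For example, the $RR$ vector leptoquark target for $t\to c\mu^+\mu^-$ is $1.1\times10^{-6}$. A hypothetical $RR$ signal at $2\times10^{-6}$ could come from the vector class only if $\delta>0.07\,\text{TeV}^{-2}$. This requires a four-lepton and a four-quark operator whose scales have a geometric mean below $3.8$\,TeV.

Equation~\eqref{eq:twenty} gives a statement that needs none of the inputs in Table~\ref{tab:inputs}. If $t\to qe\mu$ is generated with one lepton chirality by any model in the vector class, then at least one of the ten flavor-conserving coefficients is as large as $1/\Lambda_0^2$, with
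\begin{equation}
\Lambda_0=\left(\frac{20B_0}{\BR(t\to qe\mu)}\right)^{1/4}\simeq4.6~\text{TeV}\times\left(\frac{10^{-7}}{\BR(t\to qe\mu)}\right)^{1/4}~.
\end{equation}

\section{Conclusions} \label{sec:conclusions}

Flavor-conserving interactions bound rare semileptonic top decays in a wider class of theories than leptoquark models. When two identical superpositions of leptons and quarks are scattered, crossing symmetry determines the boundary term from $t$-channel exchange. The resulting bound~\eqref{eq:main} is sharp and holds for any set of heavy vectors. It also holds for Yukawa box diagrams that conserve a suitable fermion number.

For leptoquarks, and for a subclass of the loop models, the branching ratios obey the stronger condition~\eqref{eq:region}. Leptoquarks fill this region completely. With identical LHC inputs, it halves the target for $t\to qe\mu$ and lowers the target for the sum of the $ee$, $\mu\mu$, and $e\mu$ modes by a factor of three.

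Our results still require one spin to dominate, and they neglect SM gauge corrections. The numerical targets for $Z'$ models also depend on six flavor-specific four-lepton and four-quark coefficients for each scenario. Measuring those coefficients would make these targets as definite as the ones for leptoquarks.

\end{document}
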